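\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of an explicit zero-free region]{A Short Proof of the
Explicit Vinogradov--Korobov Zero-Free Region for Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce Khale's zero-free region for Dirichlet $L$-functions, with slightly
better constants, from a weighted form of Littlewood's lemma.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Put $V(t)=(\log t)^{2/3}(\log\log t)^{1/3}$. The method of Vinogradov
\cite{Vi} and Korobov \cite{Ko} gives an absolute constant $c$ such that
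$\zeta(\sigma+it)\ne0$ for $\sigma\ge1-1/(cV(|t|))$ and $|t|\ge10$. Ford
\cite{FoZ} obtained $c=57.54$, and $c=49.13$ for large $|t|$; for later
refinements see \cite{MTY,Be} and the results of Yang's thesis quoted in
\cite{BTY}. Khale \cite[Theorem 1.1]{Kh} extended Ford's work to Dirichlet
$L$-functions. We give a short proof of his theorem.

\begin{theorem}\label{main}
For every Dirichlet character $\chi$ to a modulus $q\ge3$, we have
$L(\sigma+it,\chi)\ne0$ whenever
\begin{equation}\label{all}
\sigma\ge1-\frac1{10.5\log q+61.5\,V(|t|)},\qquad |t|\ge10,
\end{equation}
and also, with $Y=\exp(\exp(716))$, whenever
\begin{equation}\label{large}
\sigma\ge1-\frac1{10.1\log q+49.13\,V(|t|)},\qquad |t|\ge Y.
\end{equation}
\end{theorem}

Beyond textbook facts we quote two results, both of which are also inputs to
\cite{Kh}: Ford's upper bound for the Hurwitz zeta function and McCurley's
version of the classical zero-free region.

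The proof in \cite{Kh}, like that in \cite{FoZ}, combines a Jensen formula
for $L'/L$ in a strip with a smoothed explicit formula. Their kernels do not
match, and the difference is controlled by explicit counts of zeros, both in
small discs and up to a given height. That proof also needs corrections for
imprimitive characters, a preliminary region of Vinogradov--Korobov type,
and, for \eqref{large}, a log-free zero-density estimate.

We use none of these steps. One identity (Lemma \ref{detector}) relates a sum
over primes, a sum over zeros, and an average of $\log|L|$ on a vertical
line. Its weight is chosen so that this average is taken against a
probability measure, and so that every zero between that line and a second
line closer to $\Re s=1$ has a favourable sign. It follows that a zero in the
forbidden region produces another, at most $8$ times as high and closer to
$\Re s=1$ by a factor of $1.001$. Repeating this contradicts the classical
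region. The numerical work can be checked on a pocket calculator.

Several ideas are borrowed. The strategy of combining a growth bound, a
smooth weight and a cosine polynomial is Ford's \cite{FoZ}, and builds on
Heath-Brown \cite{HB}. Our factor $\eta u/\sinh\eta u$ is the Fourier
transform of Ford's $\cosh^{-2}$ kernel, and our other factor, a parabola
convolved with itself, comes from work on Linnik's constant \cite{HB,Xy}.
Weighted forms of Littlewood's lemma \cite[\S9.9]{Ti} go back to Selberg
\cite{Se}. Dividing a positive definite function by a hyperbolic function to
get positivity in a strip is the device of Odlyzko and Poitou \cite{Po};
Bellotti, Trudgian and Yang \cite[\S3]{BTY} approximate such a weight in
their work on the classical region. Working just left of $\Re s=1$, inside a
region known to be free of zeros, is an idea found in \cite{FoZ,Ka}. The
shape of our cosine polynomial was suggested by Kondrat'ev's \cite{Kon}.

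Recent preprints \cite{OA} assert zero-free half-planes for all Dirichlet
$L$-functions, and a proof of the generalized Riemann hypothesis has been
announced (see \cite[\S6.2]{Gu}). These statements contain Theorem
\ref{main}, but they lie much deeper, and we make no use of them.

\section{Notation and Preliminaries}

Throughout, $\chi$ is a character modulo $q\ge3$, not necessarily primitive.
We put $E(\chi)=1$ if $\chi$ is principal and $E(\chi)=0$ otherwise. Sums
over $\rho$ run over the zeros of $L(s,\chi)$ with $0<\Re\rho<1$, with
multiplicity. Replacing $\chi$ by $\overline\chi$ conjugates the zeros, so in
the theorems we need only treat positive ordinates.

\subsection{The two quoted estimates}
Ford \cite[Theorem 1]{FoV} proved that the Hurwitz zeta function satisfies
\begin{equation}\label{ford}
|\zeta(s,u)-u^{-s}|\le76.2\,|t|^{4.45(1-\sigma)^{3/2}}(\log|t|)^{2/3}
\end{equation}
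for $s=\sigma+it$, $\frac12\le\sigma\le1$, $|t|\ge3$ and $0<u\le1$.

McCurley \cite[Theorem 1]{Mc} proved that $L(s,\chi)$ has no non-real zero
in the region $\sigma\ge1-1/(9.645908801\log\max\{q,q|t|,10\})$. Hence every
zero $\beta+i\gamma$ with $\gamma\ge10$ satisfies
\begin{equation}\label{mc}
1-\beta>\frac1{9.65\log(q\gamma)}.
\end{equation}

\subsection{Textbook facts}
Let $\chi^*$ modulo $q^*$ be the primitive character inducing $\chi$, and let
$\mathfrak a=(1-\chi(-1))/2$. Then \cite[\S12]{Da}
\begin{equation}\label{had}
\sum_\rho\Re\frac1{s-\rho}=\frac12\log\frac{q^*}\pi
+\Re\Big(\frac12\frac{\Gamma'}\Gamma\Big(\frac{s+\mathfrak a}2\Big)
+\frac{L'}L(s,\chi^*)+\frac{E(\chi)}s+\frac{E(\chi)}{s-1}\Big).
\end{equation}
There are arbitrarily large $U$ for which \cite[\S\S17, 19]{Da}
\begin{equation}\label{horiz}
\frac{L'}L(\sigma\pm iU,\chi)\ll_q(\log U)^2\qquad(\tfrac12\le\sigma\le2).
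\end{equation}
Finally, $\log(\lfloor x\rfloor!)=\sum_n\Lambda(n)\lfloor x/n\rfloor$ lies
between $x\log x-2x$ and $x\log x$, so Chebyshev's bound
$\sum_{n\le x}\Lambda(n)\le2x$ gives Mertens' estimate in the form
\begin{equation}\label{mertens}
\Big|\sum_{n\le x}\frac{\Lambda(n)}n-\log x\Big|\le2\qquad(x\ge1).
\end{equation}

\section{A General Result}

Both parts of Theorem \ref{main} come from a single region. For $t\ge10$, let
\[
R(t)=10.05\log q+\Big(49+\frac{93}{\log\log t}\Big)V(t).
\]

\begin{theorem}\label{general}
Every zero $\beta+i\gamma$ of $L(s,\chi)$ with $\gamma\ge10$ satisfies
$1-\beta>1/R(\gamma)$.
\end{theorem}

Small heights are covered by \eqref{mc}. On $10\le t\le e^{1900}$ the ratio
$V(t)/\log t=(\log\log t/\log t)^{1/3}$ is least at the right endpoint, where
it exceeds $0.158$. Therefore
\begin{equation}\label{small}
\frac1{1-\beta}<9.65\log q+61.1\,V(\gamma)<R(\gamma)
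\qquad(10\le\gamma\le e^{1900}),
\end{equation}
the second inequality because $49+93/\log1900=61.31\ldots$.

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{general}]
For $t\le e^{1900}$, \eqref{all} follows from the first inequality in
\eqref{small}. The coefficient $49+93/\log\log t$ is less than $61.5$ for
$t\ge e^{1900}$, and less than $49.13$ for $t\ge Y$.
\end{proof}

We shall also need to know that
\begin{equation}\label{slow}
R\text{ is increasing on }[10,\infty),\qquad
R(8t)\le1.001R(t)\quad(t\ge e^{1900}).
\end{equation}
Indeed, with $\ell=\log\log t$, the second term of $R$ is
$e^{2\ell/3}(49\ell^{1/3}+93\ell^{-2/3})$. Its derivative in $\ell$ has the
sign of $98\ell^2+235\ell-186$, which is positive for $t\ge10$. Its
logarithmic derivative is at most $\frac23+\frac1{3\ell}\le\frac34$ for
$\ell\ge4$, and replacing $t\ge e^{1900}$ by $8t$ increases $\ell$ by at most
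$(\log8)/1900<0.0011$.

\section{Basic Estimates for $L(s,\chi)$}

\begin{lemma}\label{growth}
If $0<\delta\le\frac12$, $t\in\R$ and $\tau\ge\max\{3,|t|\}$, then
\[
|L(1-\delta+it,\chi)|\le q^\delta
\Big(\frac3\delta+76.2\,\tau^{4.45\delta^{3/2}}(\log\tau)^{2/3}\Big).
\]
\end{lemma}

\begin{proof}
With $s=1-\delta+it$, write
\[
L(s,\chi)=\sum_{a=1}^q\chi(a)a^{-s}
+q^{-s}\sum_{a=1}^q\chi(a)\big(\zeta(s,a/q)-(a/q)^{-s}\big).
\]
The first sum has modulus at most $\int_0^qx^{\delta-1}dx=q^\delta/\delta$.
In the second we use \eqref{ford} if $|t|\ge3$. If $|t|<3$, we use instead
\[
\zeta(s,u)-u^{-s}=\frac{(1+u)^{1-s}}{s-1}
+\sum_{n\ge1}\int_n^{n+1}\big((n+u)^{-s}-(x+u)^{-s}\big)\,dx,
\]
whose modulus is at most $2/\delta+|s|/(1-\delta)<2/\delta+7$.
\end{proof}

\begin{lemma}\label{far}
If $t\ge1000$, then
\[
\frac1{t^2}+\sum_{|\Im\rho-t|\ge2}\frac1{(\Im\rho-t)^2}\le\log(qt).
\]
\end{lemma}

\begin{proof}
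Take $s=2+it$ in \eqref{had}. We have
$|(L'/L)(s,\chi^*)|\le-(\zeta'/\zeta)(2)<\frac12\log\pi$, and Binet's formula
gives $\Re(\Gamma'/\Gamma)(z)\le\log|z|+1$ for $\Re z\ge1$. So the right side
is at most $\frac12\log(qt)+1$. On the left, a zero with $\Im\rho-t=y$
contributes at least $1/(2+y^2)$, which is at least $2/(3y^2)$ when
$|y|\ge2$. The sum in the lemma is therefore at most
$\frac34\log(qt)+\frac32$, and $\frac14\log(qt)>1.7$.
\end{proof}

\section{Detecting Zeros}

For an even, compactly supported $C^2$ function $w\colon\R\to\R$, define
\begin{gather*}
W(z)=\int_\R w(u)e^{zu}\,du,\qquad
H(x+iy)=\int_\R w(u)\frac{\sinh xu}u\cos yu\,du,\\
K(s,\chi)=\sum_{n\ge2}\frac{\Lambda(n)\chi(n)}{n^s\log n}\,w(\log n).
\end{gather*}
Then $H=\Re\Psi$, where $\Psi(z)=\int_\R w(u)u^{-1}\sinh(zu)\,du$ is entire
and $\Psi'=W$. On the imaginary axis, $H$ vanishes and $W$ is real. Two
integrations by parts show that $W(x+iy)$ and $H(x+iy)$ are $O(y^{-2})$,
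uniformly for bounded $x$.

\begin{lemma}\label{detector}
Suppose that $W(iy)\ge0$ for all real $y$. If $s=\sigma+it$ with
$\frac12\le\sigma<1$, then
\[
\Re K(s,\chi)+\sum_{\Re\rho>\sigma}H(\rho-s)-E(\chi)H(1-s)
=\frac1{2\pi}\int_\R\log|L(s+iy,\chi)|\,W(iy)\,dy.
\]
\end{lemma}

\begin{proof}
Take a large $U$ as in \eqref{horiz}. Let $\mathcal C$ be the boundary of the
rectangle $\sigma\le\Re z\le2$, $|\Im z|\le U$, described positively from the
corner $\sigma-iU$, with small inward semicircles around any zeros on its
left side. Continue $\log L(z,\chi)$ along $\mathcal C$, choosing the branch
given by the Dirichlet series on $\Re z=2$. The residue theorem and an
integration by parts give, for some integer $N$,
\begin{align*}
\sum_{\rho\text{ inside }\mathcal C}\Psi(\rho-s)-E(\chi)\Psi(1-s)
&=\frac1{2\pi i}\int_{\mathcal C}\Psi(z-s)\frac{L'}L(z,\chi)\,dz\\
&=N\Psi(\sigma-iU-s)-\frac1{2\pi i}\int_{\mathcal C}W(z-s)\log L(z,\chi)\,dz.
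\end{align*}
Take real parts. The term containing $N$ disappears, since $\sigma-iU-s$ is
purely imaginary. The singularities of $\log L$ are logarithmic, so the
semicircles can be shrunk away.

Now let $U\to\infty$. The sum over zeros converges absolutely, by Lemma
\ref{far}. The horizontal sides contribute $O(U^{-2}(\log U)^2)$, by
\eqref{horiz}. The contribution of the right side tends to $-\Re K(s,\chi)$,
by termwise Fourier inversion. On the left side $W$ is real, so only
$\log|L|$ survives, and we obtain the integral in the lemma. (The positive
part of its integrand is integrable by Lemma \ref{growth}, and monotone
convergence applies to the negative part.)
\end{proof}

\section{A Trigonometric Inequality}

With $z=e^{i\theta}$, we have
\begin{equation}\label{trig}
\sum_{j=0}^7b_j\cos j\theta
=\big|18+43z+56z^2+47z^3+22z^4+2z^5-2z^6+z^7\big|^2\ge0,
\end{equation}
where
\[
(b_0,\dots,b_7)=(8011,\ 13772,\ 8626,\ 3664,\ 834,\ 12,\ 14,\ 36),\qquad
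b_1+\dots+b_7=26958.
\]

\begin{lemma}\label{positive}
Suppose that $w\ge0$, and put
$K_0(\sigma)=\sum_{n\ge2}\Lambda(n)w(\log n)/(n^\sigma\log n)$. For all real
$\sigma$ and $\gamma$,
\[
b_0K_0(\sigma)+\sum_{j=1}^7b_j\Re K(\sigma+ij\gamma,\chi^j)\ge0.
\]
\end{lemma}

\begin{proof}
The coefficient of $\Lambda(n)w(\log n)/(n^\sigma\log n)$ is $b_0$ if
$(n,q)>1$. Otherwise it is the value of \eqref{trig} at
$z=\chi(n)n^{-i\gamma}$.
\end{proof}

\section{The Functions $k$, $w$, and $H$}\label{weights}

Let $g(v)=\max\{0,\frac14-v^2\}$, and let $k=30\,g*g$. Then $k$ is an even
$C^2$ function, supported on $[-1,1]$, whose Fourier transform is
non-negative. On $[0,1]$,
\[
k(v)=1-5v^2+5v^3-v^5,\qquad k'(v)=-5v(1-v)^2(2+v),
\]
so $k$ decreases from $1$ to $0$. Also $k''$ changes sign just once in
$(0,1)$, at $v=(\sqrt3-1)/2$, where $|k'|=1.74\ldots$. We have
\begin{equation}\label{moments}
\int_0^1k=\frac5{12},\qquad\int_0^1vk=\frac3{28},\qquad
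\int_0^1e^vk=30e-81<0.5485,\qquad\int_0^1|k''|<4.
\end{equation}
Given parameters with $0<100\lambda\le\eta\le\frac12$, we take
\begin{equation}\label{w}
w(u)=k(\lambda u)\frac{\eta u}{\sinh\eta u},\qquad\text{so that}\qquad
H(x+iy)=\eta\int_\R k(\lambda u)\frac{\sinh xu}{\sinh\eta u}\cos yu\,du.
\end{equation}

\begin{lemma}\label{kernel}
With this choice of $w$, the following statements hold.
\begin{enumerate}
\item[(a)] $H(x+iy)\ge0$ for $0\le x\le\eta$.
\item[(b)] $W(iy)\ge0$, and $d\mu=W(iy)\,dy/2\pi$ is a probability measure
with $\int|y|\,d\mu\le1$.
\item[(c)] $|H(x+iy)|\le40\eta\lambda/y^2$ for $\eta\le x\le\eta+\lambda$ and
$y\ne0$.
\item[(d)] $H(\eta-\lambda/1000)\ge0.833\,\eta/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The harmonic function $H$ vanishes on $x=0$. On $x=\eta$ it is $\eta$
times the Fourier transform of $k(\lambda u)$, so is non-negative. It tends
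to $0$ at infinity in the strip between these lines, so the minimum principle
applies.

(b) By (a), $W(iy)=\partial_xH(x+iy)|_{x=0}\ge0$. Fourier inversion gives
$w(u)=\int\cos yu\,d\mu$, and $w(0)=1$. By Fatou's lemma,
\[
\int y^2\,d\mu\le\lim_{u\to0}\frac{2(1-w(u))}{u^2}
=10\lambda^2+\frac{\eta^2}3<1.
\]
Now use the Cauchy--Schwarz inequality.

(c) Let $r(u)=\sinh xu/\sinh\eta u$ and $h(u)=k(\lambda u)r(u)$. Since
$x\ge\eta$,
\[
(\log r)''=\frac{\eta^2}{\sinh^2\eta u}-\frac{x^2}{\sinh^2xu}\ge0.
\]
Thus $r$ is convex, and $r'/r$ increases from $0$ at $u=0$ to
$x-\eta\le\lambda$ at infinity. As $r(0)=x/\eta\le1.01$, we have $r\le2.8$
and $0\le r'\le2.8\lambda$ on $[0,1/\lambda]$. Consequently
\[
\int_0^{1/\lambda}|h''|
\le2.8\lambda\int_0^1\big(|k''|+2|k'|\big)+\int_0^{1/\lambda}r''
\le2.8\lambda(4+2+1)<20\lambda.
\]
Integrating by parts twice in \eqref{w} gives (c).

(d) On $[0,\eta]$ the derivative of $H$ is the increasing function $W$. By
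\eqref{moments} we have $H(\eta)=5\eta/(6\lambda)$. Since $v\coth v\le1+|v|$,
\[
W(\eta)\le\int_\R k(\lambda u)(1+\eta|u|)\,du
=\frac5{6\lambda}+\frac{3\eta}{14\lambda^2}\le\frac\eta{4\lambda^2}.
\]
Hence $H(\eta-\lambda/1000)\ge(\frac56-\frac1{4000})\eta/\lambda$.
\end{proof}

\begin{lemma}\label{primes}
With the same $w$, we have
$K_0(1-\eta-\lambda)\le1.097\,\eta/\lambda+9\eta+\log\zeta(1+\eta-\lambda)$.
\end{lemma}

\begin{proof}
Let $f(v)=e^vk(v)$. For $u>0$,
\[
\frac{w(u)}u\,e^{(\eta+\lambda)u}
=f(\lambda u)\Big(2\eta+\frac{\eta e^{-\eta u}}{\sinh\eta u}\Big)
\le2\eta f(\lambda u)+\frac{e^{-(\eta-\lambda)u}}u.
\]
Put $u=\log n$, multiply by $\Lambda(n)/n$, and sum over $n\ge2$. The last
term gives $\log\zeta(1+\eta-\lambda)$. For the other, partial summation and
\eqref{mertens} give
\[
\sum_n\frac{\Lambda(n)}nf(\lambda\log n)
\le\frac1\lambda\int_0^1f+2\int_0^1|f'|\le\frac{0.5485}\lambda+4.2.
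\]
Here we used \eqref{moments} and the bound $|f'|\le e^v(k-k')=2f-f'$ on
$[0,1]$.
\end{proof}

\section{An Inequality for the Real Part of a Second Zero}

\begin{lemma}\label{step}
Let $\beta+i\gamma$ be a zero of $L(s,\chi)$ with $\gamma\ge e^{1900}$ and
$1-\beta\le1/R(\gamma)$. Then, for some $1\le j\le7$, the function
$L(s,\chi^j)$ has a zero $\beta'+i\gamma'$ with
\[
1-\beta'<\frac{1-\beta}{1.001},\qquad|\gamma'-j\gamma|<2.
\]
\end{lemma}

\begin{proof}
Suppose that there is no such zero. Put
\begin{gather*}
T=8\gamma,\qquad L_1=\log T,\qquad L_2=\log\log T,\qquad Q=(L_1/L_2)^{2/3},\\
\lambda=\frac{1-\beta}{1.001},\qquad\delta=\frac1{2Q},\qquad
\eta=\delta-\lambda,\qquad\sigma=1-\delta.
\end{gather*}
Then $L_2>7.5$ and $Q>39$. By \eqref{slow},
\begin{equation}\label{lambda}
\frac1\lambda\ge R(T)=10.05\log q+49QL_2+93Q.
\end{equation}
In particular $\lambda/\delta\le2/(49L_2)<1/180$, so the results of Section
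\ref{weights} are available. For $1\le j\le7$ we apply Lemma \ref{detector}
to $\chi^j$ at $s_j=\sigma+ij\gamma$, and estimate its terms in turn.

\smallskip
\emph{The integral.} Use Lemma \ref{growth} with $t=j\gamma+y$ and
$\tau=T-1+|y|$. Since $3/\delta=6Q<1.8(\log\tau)^{2/3}$, it gives
\[
\log|L(s_j+iy,\chi^j)|
\le\delta\log q+\log78+4.45\,\delta^{3/2}\log\tau+\tfrac23\log\log\tau.
\]
The right side is increasing and concave in $\tau$, and $\int\tau\,d\mu\le T$
by Lemma \ref{kernel}(b). By Jensen's inequality, the integral in Lemma
\ref{detector} is at most
\[
\delta\log q+\log78+\Big(\frac{4.45}{2^{3/2}}+\frac23\Big)L_2
\le\delta\log q+2.24L_2+4.36.
\]

\emph{The zeros and the pole.} Each zero with $\sigma<\Re\rho\le1-\lambda$
has $H(\rho-s_j)\ge0$, by Lemma \ref{kernel}(a). When $j=1$, these zeros
include $\beta+i\gamma$. As $\beta-\sigma=\eta-\lambda/1000$, its term is at
least $0.833\,\eta/\lambda$, by Lemma \ref{kernel}(d).

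By our supposition, each zero with $\Re\rho>1-\lambda$ has
$|\Im\rho-j\gamma|\ge2$. By Lemmas \ref{kernel}(c) and \ref{far}, these zeros
and the possible pole together contribute, in absolute value, at most
\[
40\eta\lambda\log(qT)\le\frac{20}Q\Big(\frac1{10}+\frac{\sqrt Q}{49}\Big)<0.12.
\]
Here we used $\lambda\log q\le1/10$ and
$\lambda L_1\le L_1/(49QL_2)=\sqrt Q/49$, which follow from \eqref{lambda}.
We conclude that
\begin{equation}\label{Kj}
\Re K(s_j,\chi^j)\le\delta\log q+2.24L_2+4.5-
\begin{cases}0.833\,\eta/\lambda&\text{if }j=1,\\0&\text{if }2\le j\le7.\end{cases}
\end{equation}

\emph{The term $j=0$.} We have $9\eta<0.12$ and
$\zeta(1+\eta-\lambda)\le1+1/(\delta-2\lambda)<3Q$. Also
$\log Q=\frac23L_2-\frac23\log L_2$ and $0.12+\log3<\frac23\log7.5$. So Lemma
\ref{primes} gives
\begin{equation}\label{K0}
K_0(\sigma)\le1.097\,\eta/\lambda+\tfrac23L_2.
\end{equation}

Insert \eqref{Kj} and \eqref{K0} in Lemma \ref{positive}. Since
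$0.833b_1-1.097b_0>2684$, we get
\[
2684\,\frac\eta\lambda\le26958\,(\delta\log q+2.24L_2+4.5)+8011\cdot\tfrac23L_2.
\]
Therefore
\[
\frac\delta\lambda=\frac\eta\lambda+1\le10.05\,\delta\log q+24.5L_2+46.2.
\]
Multiplying by $1/\delta=2Q$ gives $1/\lambda\le10.05\log q+49QL_2+92.4Q$,
which contradicts \eqref{lambda}.
\end{proof}

\section{Proof of Theorem \ref{general}}

Fix $q$. Call a zero $\beta+i\gamma$ of any $L$-function modulo $q$
\emph{bad} if $\gamma\ge10$ and $1-\beta\le1/R(\gamma)$. By \eqref{small}, a
bad zero has $\gamma>e^{1900}$, so Lemma \ref{step} applies to it. The
resulting zero $\beta'+i\gamma'$ has $10\le\gamma'\le8\gamma$, and
\eqref{slow} gives
\[
1-\beta'<\frac{1-\beta}{1.001}\le\frac1{R(8\gamma)}\le\frac1{R(\gamma')}.
\]
Thus $\beta'+i\gamma'$ is bad as well. One bad zero $\beta_0+i\gamma_0$ would
therefore give a sequence of zeros $\beta_n+i\gamma_n$ of $L$-functions
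modulo $q$ with
\[
1-\beta_n\le1.001^{-n},\qquad10\le\gamma_n\le8^n\gamma_0.
\]
By \eqref{mc}, we would have $1.001^n<9.65\log(8^nq\gamma_0)$ for every $n$,
which is false for large $n$. Hence there are no bad zeros. \qed

\end{document}
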